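\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\pa}{\partial}
\newcommand{\Ga}{\Gamma}
\newcommand{\hG}{\hat\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\oOm}{\overline{\Omega}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\Sh}{Sh}

\title{A short proof of the carpet theorem for groups with $S^2$ Bowditch boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tshishiku and Walsh showed that the Dahmani boundary of a relatively hyperbolic
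pair is a Sierpinski carpet when its Bowditch boundary is a 2-sphere. We give a
short proof. The group theory reduces to one application of fineness, and the
topology to a direct construction of an embedding in the sphere.
\end{abstract}

\section{Carpets from groups with Bowditch boundary $S^2$}

The purpose of this note is to simplify the proof of the main theorem of
Tshishiku--Walsh \cite{TW,TWerr}. That theorem compares two boundaries of a
relatively hyperbolic pair $(G,\cP)$. In the Bowditch boundary $\pa_B(G,\cP)$,
each peripheral subgroup $P$ contributes a single point. In the Dahmani boundary
$\pa_D(G,\cP)$, it contributes a whole boundary $\pa P$, which is a circle when
$\pa_B(G,\cP)\simeq S^2$ (see \S\ref{s:boundaries}).

\begin{theorem}[Tshishiku--Walsh]\label{thm:main}
Let $(G,\cP)$ be relatively hyperbolic, with $\cP\ne\varnothing$. If
$\pa_B(G,\cP)$ is homeomorphic to $S^2$, then $\pa_D(G,\cP)$ is homeomorphic to
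the Sierpinski carpet.
\end{theorem}

{\it Remark.} The group $G$ may have torsion, and the peripheral subgroups may be
Euclidean or hyperbolic and may form several conjugacy classes. The hypothesis
$\cP\neq\varnothing$ is implicit in \cite{TW}, since otherwise the two boundaries
are equal. Theorem \ref{thm:main} is applied in \cite[\S4]{TW} to Poincar\'e
duality and the relative Cannon conjecture. We do not revisit those deductions;
for a homological approach to duality see Manning--Wang \cite{MW}.

{\it Relation to earlier work.} We keep the plan of \cite{TW}: show that
collapsing all peripheral circles but one gives a disk, and that this property
forces a space to be a carpet. The statements in \S\ref{s:proof} are versions of
statements in \cite{TW}, but the two substantial proofs are replaced.

The disk property comes from a bound on shadows. In \cite[\S3.4]{TW} the bound is
obtained by moving to a cusped space and estimating distances on horospheres. We
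get it in one paragraph in the coned-off Cayley graph, by a short-cycle argument
in the style of Bowditch \cite{Bow}.

The passage from disks to the carpet is \cite[Lem.\ 3.1]{TW}. Its proof was
corrected in \cite{TWerr} and extended to higher dimensions by de Souza
\cite{dS}, by matching the space with a model carpet along finer and finer
subdivisions. We instead perturb the collapsing map $\pa_D(G,\cP)\to S^2$ until
it is injective. The idea of opening a dense set of points into holes, one at a
time, is not new. It is used for particular dynamical systems by
Boro\'nski--Oprocha \cite{BO} and for smooth actions by Bowden--Mann
\cite[Prop.\ 4.1]{BM} (see also \cite[\S3]{Wang}). Our way of keeping the limit
injective is the standard one behind Brown's approximation theorem \cite{Brown}.
What we observe is that the disk property alone supplies the coordinates that
this construction needs.

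The proof has three steps.
\begin{enumerate}
\item Given the disk property, each peripheral circle can be restored by an
arbitrarily small change in the collapsing map. These changes converge to an
embedding onto a carpet (Lemma \ref{lem:carpet}).
\item The disk property and the compactness of $\pa_D(G,\cP)$ both hold if shadows
stay away from the parabolic point (Proposition \ref{prop:disk}).
\item Shadows do stay away from the parabolic point, by fineness
(Proposition \ref{prop:shadow}).
\end{enumerate}
Beyond the standard facts that go into defining the two boundaries, the only
result we quote in the proof is Whyburn's description of the carpets contained in
$S^2$. Nothing proved in \cite{TW,TWerr,dS} is used.

{\it Section outline.} The definitions are in \S\ref{s:boundaries}. The three
steps occupy \S\ref{s:carpet}, \S\ref{s:disk} and \S\ref{s:shadow}.

\section{The two boundaries}\label{s:boundaries}

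Our conventions are those of \cite{TW}. The group $G$ is finitely generated, and
$\cP$ is a nonempty union of finitely many conjugacy classes of infinite
subgroups. We abbreviate the boundaries to $\pa_B$ and $\pa_D$.

\subsection{The Bowditch boundary}

{\it The coned-off Cayley graph.} Fix a Cayley graph of $G$ and representatives
$P_i$ of the conjugacy classes in $\cP$. For $P=aP_ia^{-1}$, let $\Ga(P)$ be the
subgraph spanned by the coset $aP_i$. The group $P$ acts simply transitively on
the vertices of $\Ga(P)$, and after choosing a base vertex we identify these
vertices with $P$. The graph $\hG$ is obtained by joining a new vertex $*_P$ to
every vertex of $\Ga(P)$ by an edge of length $1/2$, for each $P\in\cP$.

Relative hyperbolicity gives the following standard facts
\cite{Bow,DahThesis}.
\begin{itemize}
\item[(F1)] $\hG$ is \emph{fine}: an edge lies in only finitely many embedded
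cycles of any given length.
\item[(F2)] $\hG$ is hyperbolic, and each vertex is joined by a geodesic to each
other vertex and to each point of $\pa\hG$. In particular there is $L\ge1$ with
this property: if two geodesics start at vertices at most $1$ apart and end at
the same vertex or point of $\pa\hG$, then every vertex of one is within $L$ of a
vertex of the other.
\end{itemize}

{\it The topology.} As a set, $\pa_B=\pa\hG\cup\{*_P:P\in\cP\}$. For $z\in\pa_B$
and a finite set $A$ of vertices other than $z$, let $M(z,A)\subset\pa_B$ consist
of $z$ and the points joined to $z$ by some geodesic that misses $A$. These sets
form a neighborhood basis at $z$ \cite[\S8]{Bow}. Each $P\in\cP$ acts properly
and cocompactly on $\Om_P:=\pa_B\sm\{*_P\}$ \cite{Bow}.

\begin{observation}\label{obs:dense}
The cone points $*_P$ are dense in $\pa_B$.
\end{observation}

\begin{proof}
Given $z\in\pa\hG$ and $A$, take a geodesic ray to $z$ that stays more than $L$
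from $A$. Some cone point $*_P$ is within $1/2$ of its first vertex. By (F2), a
geodesic from $*_P$ to $z$ misses $A$, so $*_P\in M(z,A)$.
\end{proof}

\subsection{The peripheral circles}

From now on $\pa_B\simeq S^2$, so each $\Om_P$ is a plane. A proper action by
homeomorphisms on a connected surface preserves a complete metric of constant
curvature; see \cite[Thm 3.1]{HW} for a proof of this classical fact. We may
therefore identify $\Om_P$ with $\mathbb E^2$ or $\mathbb H^2$ so that $P$ acts by
isometries. Let $\pa P$ be the visual circle and $\oOm_P=\Om_P\cup\pa P$ the
visual compactification, which is a closed disk.

Fix a base point $o\in\Om_P$. The orbit map $g\mapsto go$ makes $\pa P$ a boundary
of $P$: a neighborhood basis at $\xi\in\pa P$ is given by the sets
$(U\cap\pa P)\cup\{g\in P:go\in U\}$, where $U$ is an open neighborhood of $\xi$
in $\oOm_P$. This is the boundary used in Theorem \ref{thm:main};
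cf.\ \cite[\S3.1]{TW}.

\subsection{The Dahmani boundary}

The \emph{shadow} $\Sh(v,P)$ of a vertex $v$ of $\Ga(P)$ is the set of endpoints
in $\pa_B$ of geodesics that start at $v$, leave $\Ga(P)$ at once, and miss
$*_P$. Thus $\Sh(g,P)=g\Sh(1,P)\subset\Om_P$ for $g\in P$. These shadows cover
$\Om_P$, as one sees by deleting the first edge of a geodesic from $*_P$ to a
given point of $\Om_P$.

\begin{definition}[{\cite{Dah}, in the form given in \cite[\S2.3]{TW}}]
The \emph{Dahmani boundary} is the set $\pa_D=\pa\hG\sqcup\bigsqcup_{P\in\cP}\pa P$.
The \emph{collapsing map} $c:\pa_D\to\pa_B$ fixes $\pa\hG$ and takes $\pa P$ to
$*_P$. The basic neighborhoods of $z\in\pa\hG$ are the sets $c^{-1}(V)$, where
$V$ is an open neighborhood of $z$ in $\pa_B$. The basic neighborhoods of
$\xi\in\pa P$ are the sets
\[
U'=(U\cap\pa P)\ \cup\bigcup_{g\in P,\ go\in U}c^{-1}\big(\Sh(g,P)\big),
\]
where $U$ is an open neighborhood of $\xi$ in $\oOm_P$. A set is open if it
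contains a basic neighborhood of each of its points.
\end{definition}

\section{Embedding $\pa_D$ in the sphere (Proof of Theorem \ref{thm:main})}
\label{s:proof}

\subsection{Opening points into holes}\label{s:carpet}

We use the usual description of a carpet in the sphere.

\begin{theorem}[Whyburn \cite{Why}]\label{thm:whyburn}
Let $B_1,B_2,\ldots\subset S^2$ be disjoint closed topological disks whose union
is dense and whose diameters tend to $0$. Then $S^2\sm\bigcup_i\intt B_i$ is
homeomorphic to the Sierpinski carpet.
\end{theorem}

Say that a map \emph{collapses} a family of disjoint sets if two distinct points
have the same image exactly when some member of the family contains both. Let
$\D$ be the closed unit disk in $\mathbb C$, and let $S^2\subset\mathbb R^3$ be
the unit sphere.

\begin{lemma}\label{lem:carpet}
Let $X$ be a compact space, and let $C_1,C_2,\ldots$ be disjoint subsets with
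dense union. Suppose that there are continuous surjections
\begin{enumerate}
\item[(i)] $c:X\to S^2$, collapsing $\{C_i:i\ge1\}$, and
\item[(ii)] $f_k:X\to\D$ for each $k$, collapsing $\{C_i:i\ne k\}$, with
$f_k(C_k)=\pa\D$.
\end{enumerate}
Then $X$ is homeomorphic to the Sierpinski carpet.
\end{lemma}

\begin{proof}
Starting from $h_0=c$, we construct continuous maps $h_k:X\to S^2$ and disjoint
closed disks $B_k\subset S^2$ such that
\begin{enumerate}
\item[(a)] $h_k$ collapses $\{C_i:i>k\}$;
\item[(b)] $h_k(X)=S_k:=S^2\sm\bigcup_{i\le k}\intt B_i$, and $h_k(C_i)=\pa B_i$
for $i\le k$;
\item[(c)] $\diam B_k\le\ep_k$ and $|h_k-h_{k-1}|\le\ep_k$, for $k\geq1$.
\end{enumerate}
Here $\ep_k>0$ may be prescribed freely once $h_{k-1}$ is known.

\medskip
{\bf Step 1} (Opening one hole). Put $r=1-|f_k|$, and put $\theta=f_k/|f_k|$ where
$r<1$. By (ii), $r$ vanishes exactly on $C_k$ and is constant on every $C_i$.
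Choose $0<\rho<1/2$ so that $N=\{r\le2\rho\}$ misses $C_1,\ldots,C_{k-1}$. Every
$C_i$ lies in $N$ or misses it, so $N$ is a union of fibers of $h_{k-1}$.

The map $r\theta$ sends the compact set $N$ onto the disk
$\Delta=\{u\in\mathbb C:|u|\le2\rho\}$, so it is a quotient map. It collapses the
sets $C_i$ that lie in $N$, including $C_k$, and so does $h_{k-1}|_N$. Hence
\[
h_{k-1}=\phi(r\theta)\quad\text{on }N
\]
for an embedding $\phi:\Delta\to S^2$. Decreasing $\rho$ only restricts $\phi$, so
we may assume that $\diam\phi(\Delta)\le\ep_k$. Define
\[
B_k=\phi\big(\{|u|\le\rho\}\big),\qquad
h_k=\begin{cases}
\phi\big((\rho+r/2)\,\theta\big)&\text{on }N,\\
h_{k-1}&\text{off }N.
\end{cases}
\]
The formulas agree where $r=2\rho$, so $h_k$ is continuous, and (c) is clear. On
$N$, the map $h_k$ has the same fibers as $f_k$; it takes $N$ onto
$\phi(\Delta)\sm\intt B_k$ and $C_k$ onto $\pa B_k$. It takes $X\sm N$ onto
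$S_{k-1}\sm\phi(\Delta)$, because $N$ is a union of fibers of $h_{k-1}$. This
gives (a) and (b). It also shows that $\phi(\Delta)\subset S_{k-1}$ misses
$\pa B_i=h_{k-1}(C_i)$ for $i<k$, so $B_k$ is disjoint from the earlier disks.

\medskip
{\bf Step 2} (An injective limit). Take $\ep_1=1$. Once $h_k$ is built, consider
the compact set
\[
K_k=\big\{(x,y)\in X\times X:\ |h_j(x)-h_j(y)|\ge1/k\ \text{ for some }j\le k\big\}.
\]
By (a), points identified by $h_k$ are identified by every earlier $h_j$. So
$|h_k(x)-h_k(y)|$ is positive on $K_k$, and we can choose
$0<\ep_{k+1}\le\ep_k/2$ with
\[
|h_k(x)-h_k(y)|>4\ep_{k+1}\quad\text{for all }(x,y)\in K_k.
\]
The maps $h_k$ then converge uniformly to a continuous map $h$, with
$|h-h_k|\le2\ep_{k+1}$. It follows that $h(x)\ne h(y)$ for $(x,y)\in K_k$. By (a),
any two distinct points are separated by some $h_j$, so they form a pair in $K_k$
for large $k$. Thus $h$ is injective, and it is an embedding because $X$ is
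compact.

\medskip
{\bf Step 3} (The image). The sets $S_k$ are closed and decreasing, so $h(X)$ lies
in $S:=\bigcap_kS_k$. Conversely, a point of $S$ is within $2\ep_{k+1}$ of the
compact set $h(X)$ for every $k$. Hence
\[
h(X)=S=S^2\sm\textstyle\bigcup_i\intt B_i.
\]
By (b) we have $h(C_i)\subset\pa B_i$. Since $\bigcup C_i$ is dense in $X$, the
closure of $\bigcup B_i$ contains $S$, and so it is all of $S^2$. Finally
$\diam B_i\to0$ by (c), and Theorem \ref{thm:whyburn} applies.
\end{proof}

\subsection{Mapping the Dahmani boundary onto disks}\label{s:disk}

For $P\in\cP$, let $f_P:\pa_D\to\oOm_P$ be the identity on $\pa P$ and equal to
$c$ elsewhere. To apply Lemma \ref{lem:carpet} we need the following.

\begin{proposition}\label{prop:disk}
The maps $c$ and $f_P$ are continuous, and $\pa_D$ is compact.
\end{proposition}

Compactness is due to Dahmani \cite[Thm 3.1]{Dah}, but it takes only a few lines
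here, so we include it. Both assertions rest on the next fact, which is proved in
\S\ref{s:shadow}.

\begin{proposition}\label{prop:shadow}
For each vertex $v$ of $\Ga(P)$, some neighborhood of $*_P$ in $\pa_B$ misses
$\Sh(v,P)$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:disk}]
{\it Continuity.} By Proposition \ref{prop:shadow}, $\Sh(1,P)$ has compact closure
in $\Om_P$, so it lies in a metric ball $B(o,R)$. Translating, we get
$\Sh(g,P)\subset B(go,R)$ for all $g\in P$. Let $W$ be a neighborhood of
$\xi\in\pa P$ in $\oOm_P$. In the visual compactification of $\mathbb E^2$ or
$\mathbb H^2$, the balls $B(x,R)$ shrink to $\xi$ as $x\to\xi$. So $\xi$ has an
open neighborhood $U\subset W$ with $B(x,R)\subset W$ for all $x\in U\cap\Om_P$.
Then $f_P(U')\subset W$. Thus $f_P$ is continuous at the points of $\pa P$.

The same is true of $c$, which is $f_P$ followed by the continuous map from
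$\oOm_P$ to the one-point compactification $\pa_B$ of $\Om_P$. This holds for all
$P$, and $c$ is continuous at the points of $\pa\hG$ by definition. So $c$ is
continuous. Since $f_P=c$ on the open set $c^{-1}(\Om_P)$, so is $f_P$.

{\it Compactness.} Fix an open cover of $\pa_D$. As $\pa_B$ is compact, it is
enough to find a neighborhood $V$ of each $z\in\pa_B$ such that finitely many
members cover $c^{-1}(V)$. For $z\in\pa\hG$ this is the definition of the
topology. For $z=*_P$, choose open sets $U_1,\ldots,U_m\subset\oOm_P$ covering
$\pa P$, with each $U_j'$ inside a member of the cover. The complement of
$\bigcup U_j$ is a compact subset of $\Om_P$, so it contains $go$ for only
finitely many $g\in P$. By Proposition \ref{prop:shadow}, some neighborhood $V$ of
$*_P$ misses the shadows of these $g$. Since the shadows cover $\Om_P$, we have
$c^{-1}(V)\subset\bigcup U_j'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
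By Observation \ref{obs:dense}, the countable set $\cP$ is infinite, and every
basic neighborhood of a point of $\pa\hG$ contains some $\pa P$. So the circles
$\pa P$ can be listed as a sequence $C_1,C_2,\ldots$ with dense union. By
definition, $c$ maps $\pa_D$ onto $S^2$ and collapses all of these circles.
Likewise $f_P$ maps $\pa_D$ onto the disk $\oOm_P$, collapses all of the circles
except $\pa P$, and takes $\pa P$ onto the boundary of the disk. Proposition
\ref{prop:disk} supplies the remaining hypotheses of Lemma \ref{lem:carpet}, and
so $\pa_D$ is a Sierpinski carpet.
\end{proof}

\subsection{Short cycles (Proof of Proposition \ref{prop:shadow})}\label{s:shadow}

\begin{proof}
Write $p=*_P$, and let $L$ be the constant in (F2). Let $A$ consist of $v$ and the
vertices other than $p$ on embedded cycles of length at most $4L+3$ through the
edge $pv$. By (F1), $A$ is finite. We show that every geodesic $\alpha$ from $p$
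to a point $z\in\Sh(v,P)$ meets $A$. This says that $M(p,A)$ misses $\Sh(v,P)$.

Let $w$ be the second vertex of $\alpha$, and let $\beta$ be a geodesic from $v$
to $z$ that misses $p$. If $\alpha$ has a vertex more than $L$ from $p$, let $a$
be the first one, and use (F2) to choose a vertex $b$ of $\beta$ with
$d(a,b)\le L$. Otherwise $z$ is a vertex, and we put $a=b=z$. In both cases
$d(p,a)\le L+1$, and a geodesic $[a,b]$ misses $p$. Now follow $\alpha$ from $w$
to $a$, cross $[a,b]$, and return along $\beta$ to $v$. This path misses $p$, and
its length is at most
\[
(L+\tfrac12)+L+(2L+\tfrac32)=4L+2.
\]
If $w\neq v$, the path contains an arc from $w$ to $v$, which the edges $vp$ and
$pw$ close up to an embedded cycle of length at most $4L+3$. Hence $w\in A$.
\end{proof}

\end{document}
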